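# Which ultracategories are categories of models?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an ultracategory is the category of models of a theory in positive continuous logic if and only if it satisfies a descent axiom, two size axioms and an idempotent-splitting axiom. No functor to sets or metric spaces is assumed to exist: the sorts, metrics and predicates are built from the abstract ultraproducts. The same method describes the essential image of Makkai duality and gives intrinsic axioms for the points of a Grothendieck topos. We also prove that the topoi injective with respect to flat embeddings are exactly the retracts of coherent topoi, as conjectured by Di Liberti.

## 1. Introduction

Stone duality has two halves. A Boolean algebra is recovered from its space, and the spaces that occur are described by axioms. This paper concerns the second half for first-order logic.

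### Previous results

Makkai [Mak] and Lurie [Lu] recover a coherent theory from its ultracategory of models. Saadia [Sa], Hamad [H2] and van Gool–Marquès–Tarantino [GMT] recover any topos with enough points from its *virtual ultracategory* (vu-category) of points. These theorems do not say which structures occur, and not all do. Hamad [H1] gives ultracategories of metric structures whose only set-valued sheaves are constant.

The strongest result we know on this question is due to Saadia and Yuksel [SY]. They introduce tautness and vu-retracts. They show that a vu-category whose sheaves form a topos is a class of points of a topos exactly when it is taut and has enough sheaves. They also show that the missing points are vu-retracts. The existence of enough sheaves and the size of the sheaf category are hypotheses there, and the authors note the lack of an intrinsic size condition.

On the side of topoi, Di Liberti [DL] proved that coherent topoi are right Kan injective with respect to flat embeddings, and derived ultraproducts from this. He asked whether the property characterizes retracts of coherent topoi. This is conjectured in [DY] and recorded as open in [DTY]. He also asked whether it suffices to test the embeddings $\mathrm{Set}^I\to\mathrm{Sh}(\beta I)$, a property he calls *β-completeness*.

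### New results

In §2 we attach *type spaces* to any vu-category, and state four axioms that mention only its objects and arrows:

- **(A1)** arrows descend along maps of ultrafilters (tautness);
- **(A2)** the type spaces are sets, in which case they are compact Hausdorff;
- **(A3)** a Löwenheim–Skolem property;
- **(A4)** ultra-idempotents split.

**Theorem A.** *An ultracategory is equivalent to the ultracategory of models of a theory in positive continuous logic if and only if it satisfies (A1)–(A4).*

This is the main result. As in Gelfand duality, there is no separation hypothesis. For classical logic one must add one, as in Priestley duality. Below, $S(F)$ is the compact ordered space of elements of $F$, defined in §6.3.

**Theorem B.** *An ultracategory is equivalent to the ultracategory of models of a coherent theory if and only if it satisfies (A1)–(A4) and has a faithful class of set-valued ultrafunctors $F$, closed under finite products, for which each $S(F)$ is a Priestley space.*

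**Theorem C.** *A vu-category is equivalent to the vu-category of points of a Grothendieck topos if and only if it satisfies (A1)–(A4) and its type spaces are totally disconnected.*

**Theorem D.** *For a Grothendieck topos $\mathcal E$, the following are equivalent.*

- *(a) $\mathcal E$ is right Kan injective with respect to flat embeddings.*
- *(b) $\mathcal E$ is injective with respect to flat embeddings.*
- *(c) $\mathcal E$ is a retract of a coherent topos.*
- *(d) There are a coherent topos $\widehat{\mathcal E}$ and an adjunction $j\dashv r$ in $\mathsf{Topoi}$, with $j:\mathcal E\to\widehat{\mathcal E}$ and invertible unit.*
- *(e) $\mathcal E$ has enough points, and $\mathrm{pt}(\mathcal E)$ is an ultracategory.*

*β-completeness is strictly weaker than these conditions, even for spatial topoi.*

## 2. The axioms

We use choice freely, also for classes. "A.e." means on a set in the ultrafilter at hand. Families indexed by an ultrafilter need only be defined a.e. An ultrafilter on a directed set is *cofinal* if it contains each set $\{t:t\ge t_0\}$.

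A map of ultrafilters $h:\kappa\to\mu$ is the germ of a function with $h_*\kappa=\mu$. A property of pairs $(i,j)$ holds a.e. for $\sum_\mu\nu_i$ if, for $\mu$-a.e. $i$, it holds for $\nu_i$-a.e. $j$. We put $\lambda\otimes\mu=\sum_\lambda\mu$. The next fact is a form of Frayne's lemma.

**Lemma 2.1.** *For each $h:\kappa\to\mu$ there is $g:\lambda\otimes\mu\to\kappa$ such that $hg$ is the projection. Any two maps to $\mu$ can be completed to a commutative square.*

*Proof.* Let $\lambda$ be cofinal on the set of $U\in\kappa$, ordered by reverse inclusion. Let $g(U,-)$ be a section of $h:U\to h(U)$. Given a second map $\kappa'\to\mu$, the ultrafilter $\lambda\otimes\kappa'$ completes the square. ∎

A **vu-category** $M$ [Sa, GMT] has a class of objects and a set of arrows $f:m\to(n_i)_\mu$ from each object to each ultrafilter-indexed family. Arrows indexed by one point are called *ordinary*. There are ordinary identity arrows and two operations:

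- reindexing, $f[h]:m\to(n_{h(k)})_\kappa$, for $h:\kappa\to\mu$;
- composition, $(g_i)\cdot f:m\to(p_{ij})_{\sum_\mu\nu_i}$, for $g_i:n_i\to(p_{ij})_{\nu_i}$.

Reindexing is functorial. Composition is unital and associative, and commutes with reindexing in each argument. The *diagonal* $\Delta:m\to(m)_\mu$ is the reindexed identity. A vu-functor preserves all this structure. It is an *equivalence* if it is bijective on all hom-sets and essentially surjective.

We call $M$ an **ultracategory** if each family has an object $\int_\mu n_i$ and an arrow $\omega:\int_\mu n_i\to(n_i)_\mu$ such that all the maps

$$\mathrm{Hom}\Big(m,\big(\textstyle\int_{\nu_s}n_{si}\big)_\sigma\Big)\longrightarrow \mathrm{Hom}\Big(m,(n_{si})_{\sum_\sigma\nu_s}\Big),\qquad g\mapsto(\omega_s)\cdot g\tag{1}$$

are bijective. Compared with Lurie's definition, this builds in the Fubini isomorphism $\int_{\sum_\sigma\nu_s}\cong\int_\sigma\int_{\nu_s}$, which holds for ultraproducts of models.

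### Type spaces

Fix an object $m$ and a set-indexed family of objects $\mathbf a=(a_j)_{j\in J}$. Consider triples $(\mu,j,f)$, where $j$ is a $\mu$-family in $J$ and $f:m\to(a_{j(i)})_\mu$. Identify two triples if they have a common reindexing. This is an equivalence relation by Lemma 2.1. Its classes are the *types*, and they form $X(m,\mathbf a)$.

Define

$$\lim_\sigma\,[f_s]=[(f_s)\cdot\Delta].$$

Since composition commutes with reindexing, this is well defined and is unchanged when $\sigma$ is reindexed. The unit and associativity laws show that it is the identity for one-point $\sigma$, and that $\lim_\sigma\lim_{\nu_s}=\lim_{\sum_\sigma\nu_s}$.

So if $X(m,\mathbf a)$ is a set, it is an algebra for the ultrafilter monad. By Manes's theorem [Man], it is then a compact Hausdorff space with these limits.

### The four axioms

**(A1)** (Tautness [SY].) For $h:\kappa\to\mu$, the map $f\mapsto f[h]$ is injective. Its image consists of the arrows $g$ such that $g[u]=g[v]$ whenever $hu=hv$.

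**(A2)** Each $X(m,\mathbf a)$ is a set.

**(A3)** There is a set $A$ of objects with the following property. Every $m$ has an arrow $\rho:m\to(a_i)_\mu$ with $a_i\in A$, and ordinary arrows $s_i:a_i\to m$, such that $(s_i)\cdot\rho=\Delta$.

An *ultra-idempotent* consists of a family $(b_i)_\mu$ and arrows $e_i:b_i\to(b_j)_{(l,j):\lambda_i\otimes\mu}$ such that, for a.e. $i$,

$$(e_j)\cdot e_i=e_i[\pi],\qquad \pi(l,j,l',j')=(l,j').$$

A *splitting* consists of arrows $\rho:p\to(b_i)_\mu$ and $s_i:b_i\to(p)_{\lambda_i}$ with $(s_i)\cdot\rho=\Delta$ and $(\rho)\cdot s_i=e_i$ a.e. Conversely, if $(s_i)\cdot\rho=\Delta$, then associativity shows that the arrows $(\rho)\cdot s_i$ form an ultra-idempotent.

**(A4)** Every ultra-idempotent splits.

The sufficiency proof for Theorem A uses (A4) only for one-point $\mu$. In ultrapower notation, that case reads as follows. If $e:b\to b^\lambda$ satisfies $e^\lambda e=\Delta^\lambda e$, then $e=\rho^\lambda s$ for some $\rho:p\to b$ and $s:b\to p^\lambda$ with $s\rho=\Delta$.

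## 3. Models satisfy the axioms

We use many-sorted metric structures as in [BBHU]. Sorts are complete metric spaces of diameter at most 1, possibly empty. Predicates take values in $[0,1]$ and may have arity 0. All symbols have prescribed moduli of uniform continuity.

A *homomorphism* preserves functions and does not increase the metric or any predicate. We write $\prod_\mu$ for the metric ultraproduct, which is complete. The $L$-structures form an ultracategory $\mathrm{Str}(L)$, whose arrows are the homomorphisms $m\to\prod_\mu n_i$.

*Positive formulas* are built from atomic formulas using continuous nondecreasing connectives $[0,1]^n\to[0,1]$ and the quantifier $\inf$, with $\inf\emptyset=1$. Homomorphisms do not increase their values.

A **positive continuous theory** $\mathbb T$ is a set of axioms $\forall\bar x\,(\psi\le\varphi)$ with $\varphi,\psi$ positive. By Łoś's theorem, $\mathrm{Mod}(\mathbb T)$ is closed under ultraproducts. Morleyization puts every continuous first-order theory, with elementary embeddings as arrows, in this form.

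A structure is *classical* if its metrics and predicates are $\{0,1\}$-valued, with 0 read as true. The axioms $\min(1,2P)\le P$ express this. On classical structures, induction shows that a positive formula $\varphi$ takes finitely many values and that each condition $\varphi\le r$ is a coherent formula. So on classical structures our theories are exactly the coherent theories.

**Lemma 3.1.** *Every full sub-vu-category of $\mathrm{Str}(L)$ satisfies (A1) and (A2). If it consists of classical structures, its type spaces are totally disconnected.*

*Proof.* (A1). Reindexing embeds $\prod_\mu n_i$ as a closed substructure of $\prod_\kappa n_{h(k)}$. Let $x=(x_k)$ satisfy $x[u]=x[v]$ whenever $hu=hv$. We must show that $x$ lies in this substructure.

For each $\varepsilon>0$ there is $U\in\kappa$ such that $d(x_k,x_{k'})\le\varepsilon$ whenever $k,k'\in U$ and $hk=hk'$. Otherwise the offending pairs would carry an ultrafilter whose two projections contradict the hypothesis. A section of $U\to h(U)$ now gives an element of $\prod_\mu n_i$ within $\varepsilon$ of $x$.

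(A2). Given $(\mu,j,f)$, choose a representative $(f(x)_i)$ for each $x\in m$. Send $i$ to the pair consisting of $j(i)$ and the partial function $x\mapsto f(x)_i$. These pairs lie in a set depending only on $m$ and $\mathbf a$. The triple is reindexed from the image ultrafilter on that set.

Finally, suppose the structures are classical. For a finite tuple $\bar x$ and a set $Z$, the condition "$(j(i),f(\bar x)_i)\in Z$ a.e." defines a clopen set of types. Suppose two triples lie in the same sets of this form. Then the sets

$$\{(i,i')\in U\times U' : (j(i),f(\bar x)_i)=(j'(i'),f'(\bar x)_{i'})\},\qquad U\in\mu,\ U'\in\mu',$$

have the finite intersection property. An ultrafilter containing them gives a common reindexing. ∎

**Lemma 3.2.** *Let $(b_i,e_i)$ be an ultra-idempotent in $\mathrm{Str}(L)$. Put $B=\prod_\mu b_i$, $\lambda=\sum_\mu\lambda_i$ and $e=\prod_\mu e_i:B\to B^\lambda$. Then the fixed part*

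$$P=\{y\in B: ey=\Delta y\}$$

*splits it, and every splitting object is isomorphic to $P$. Moreover, $P$ satisfies every axiom that $B$ satisfies.*

*Proof.* $P$ is a closed substructure. Put $\delta(y)=d(ey,\Delta y)$. The idempotent law says that, for a.e. $i$, every value $(z_l)$ of $e_i:b_i\to B^{\lambda_i}$ has $\lim\delta(z_l)=0$. The same therefore holds for the values of $e$.

So for $y\in B$ and $\eta>0$, some coordinate $z$ of $ey$ has $\delta(z)\le\eta$ and $d(z,y)\le\delta(y)+\eta$. Iterating with summable $\eta$ and using completeness gives $d(y,P)\le\delta(y)$. Hence $e_i$ lands in $P^{\lambda_i}$, and this gives the splitting.

For any splitting, put $s=\prod_\mu s_i$. Then $s\rho=\Delta$ and $e=\rho^\lambda s$. The first equation shows that $\rho$ preserves the values of positive formulas exactly, so axioms pass from $B$ to the splitting object. Also $e\rho=\Delta\rho$, so $\rho$ lands in $P$. If $y\in P$ and $sy=(z_l)$, then $\rho z_l\to y$. Since the image of $\rho$ is closed, it is $P$. ∎

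**Necessity in Theorem A.** Lemmas 3.1 and 3.2 give (A1), (A2) and (A4). For (A3), each finite subset $i$ of a model $m$ lies in an elementary substructure $a_i$ of density at most $|L|+\aleph_0$. Take $\mu$ cofinal, let $s_i$ be the inclusion, and put $\rho(x)=(x)_{i\ni x}$. ∎

We will also need this version of the method of diagrams.

**Lemma 3.3.** *Suppose $N$ satisfies every axiom true in a class $\mathcal K$ of structures. Then there are an ultraproduct $B$ of members of $\mathcal K$ and homomorphisms $\rho:N\to B$ and $s:B\to N^\lambda$ with $s\rho=\Delta$.*

*Proof.* Fix a finite tuple $\bar x$ in $N$, finitely many positive formulas $\varphi_k$ with values $r_k$ at $\bar x$, and $0<\varepsilon<1$. The axiom

$$\min\big(\varepsilon,\ \min_k(\varphi_k-r_k+\varepsilon)_+\big)\le\max_k(\varphi_k-r_k)_+$$

fails at $\bar x$. So it fails at some tuple in a member of $\mathcal K$, and there $|\varphi_k-r_k|<\varepsilon$ for all $k$. A cofinal ultraproduct over these data gives a map $\rho$ that preserves the values of all positive formulas.

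Now take finite tuples $\bar x$ in $N$ and $\bar y$ in $B$, and finitely many atomic $\varphi_k$ with values $r_k$ at $(\bar y,\rho\bar x)$. The formula $\inf_{\bar y}\max_k(\varphi_k-r_k)_+$ vanishes at $\rho\bar x$, hence at $\bar x$. Choose $\varepsilon$-approximate witnesses in $N$. A cofinal ultrapower over these data gives $s$. The atomic formulas $d(y,x)$ ensure that $s\rho=\Delta$. ∎

## 4. A Urysohn lemma

In §§4–5, $M$ is a vu-category satisfying (A1)–(A3).

A **sheaf** $F$ on $M$ is a vu-functor to complete metric spaces of diameter at most 1. Thus each $f:m\to(n_i)_\mu$ acts by a nonexpansive map $F(m)\to\prod_\mu F(n_i)$, written $x\mapsto fx$, compatibly with identities, reindexing and composition. Morphisms of sheaves are families of nonexpansive maps commuting with these actions. Finite products carry the maximum metric.

A sheaf is *set-valued* if all distances are 0 or 1. On an ultracategory, an **ultrafunctor** is a sheaf on which every $\omega$ acts by a surjective isometry. A class of sheaves is **faithful** if any two distinct parallel arrows act differently on some member.

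**Theorem 4.1.** *For each family $\mathbf a$, the assignment $m\mapsto C(X(m,\mathbf a),[0,1])$, with the supremum metric, is a sheaf. These sheaves form a faithful class. If all type spaces are totally disconnected, the set-valued sheaves form a faithful class.*

*Proof.* Write $X(m)$ for $X(m,\mathbf a)$. Fix $f:m\to(n_i)_\mu$ and $\varphi\in C(X(m),[0,1])$. For $h:\kappa\to\mu$ and types $x_k\in X(n_{h(k)})$, composition gives a well-defined type $(x_k)\cdot f[h]\in X(m)$. We construct continuous functions $\varphi_i:X(n_i)\to[0,1]$ such that, for all such $h$ and $x_k$,

$$\lim_\kappa\varphi_{h(k)}(x_k)=\varphi\big((x_k)\cdot f[h]\big).\tag{2}$$

Let $Y=\bigsqcup_iX(n_i)$, regarded as a discrete set, with projection $q$ to the index set of $\mu$. The set $K=\{\kappa\in\beta Y:q_*\kappa=\mu\}$ is closed in $\beta Y$. Define

$$\pi:K\to X(m),\qquad \pi(\kappa)=(y)_{y:\kappa}\cdot f[q].$$

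By compatibility with reindexing, $(x_k)\cdot f[h]=\pi(x_*\kappa)$ in the situation of (2).

The map $\pi$ is continuous. Indeed, for $\kappa_s\in K$, associativity gives

$$\lim_\sigma\pi(\kappa_s)=(y)_{(s,y):\sum_\sigma\kappa_s}\cdot f[(s,y)\mapsto qy].$$

This is the value of $\pi$ at the image of $\sum_\sigma\kappa_s$ on $Y$, and that image is the limit of the $\kappa_s$ in $\beta Y$.

By Tietze's theorem, $\varphi\pi$ extends to $\beta Y$. So there is a function $\psi:Y\to[0,1]$ with $\lim_\kappa\psi=\varphi\pi(\kappa)$ for all $\kappa\in K$. Its restrictions $\psi_i$ to the $X(n_i)$ satisfy (2), but they need not be continuous. Measure their discontinuity by

$$o_i=\sup\big\{|\lim\nolimits_\nu\psi_i-\psi_i(\lim\nu)| : \nu\text{ an ultrafilter on }X(n_i)\big\},$$

with $o_i=0$ if $X(n_i)$ is empty.

Take any ultrafilters $\nu_i$ on $X(n_i)$, with limits $x_i$. On $\sum_\mu\nu_i$ we have $f[q]=(\Delta)\cdot f$. Associativity therefore gives $\pi(\sum_\mu\nu_i)=(x_i)\cdot f$, so

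$$\lim_\mu\lim_{\nu_i}\psi_i=\lim_\mu\psi_i(x_i).$$

Since the $\nu_i$ were arbitrary, $\lim_\mu o_i=0$.

If $o_i=0$, then $\psi_i$ is continuous. Otherwise each $x$ has a neighbourhood on which $|\psi_i-\psi_i(x)|\le2o_i$. A partition of unity then gives a continuous $\varphi_i$ within $2o_i$ of $\psi_i$. These $\varphi_i$ satisfy (2).

Define $f\varphi=(\varphi_i)$. Evaluate the case $h=\mathrm{id}$ of (2) at points where a supremum distance is attained. This shows that (2) determines $(\varphi_i)$ in the ultraproduct, and that $\varphi\mapsto f\varphi$ is nonexpansive. Compatibility with identities, reindexing and composition follows from (2) and this uniqueness. So we have a sheaf.

For faithfulness, let $f\ne f':m\to(n_i)_\mu$ and take $\mathbf a=(n_i)_i$. The triples $(\mu,\mathrm{id},f)$ and $(\mu,\mathrm{id},f')$ have different types. Indeed, a common reindexing would use the same map on both sides, contrary to (A1). Choose $\varphi$ separating the two types. Applying (2) with $x_i=[\mathrm{id}_{n_i}]$ shows that $f\varphi\ne f'\varphi$.

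Finally, if $\varphi$ is $\{0,1\}$-valued, then by (2) a.e. $\varphi_i$ omits $[1/3,2/3]$. Rounding preserves continuity and (2). So $C(X(-,\mathbf a),\{0,1\})$ is a set-valued sheaf. In a totally disconnected compact Hausdorff space, such functions separate points. ∎

**Lemma 4.2.** *Every faithful class of sheaves contains a faithful set.*

*Proof.* It suffices to find a set of pairs of distinct parallel arrows such that distinguishing these pairs implies faithfulness.

Let $f\ne f':m\to(n_i)_\mu$. Take $\rho,s_k$ for $m$ as in (A3). The arrow $(f\cdot s_k)\cdot\rho$ is a reindexing of $f$, so (A1) gives $f\cdot s_k\ne f'\cdot s_k$ for some $k$. For the same reason, composing with the arrows $\rho$ of the $n_i$ keeps these distinct. It is therefore enough to distinguish pairs $g\ne g'$ with source $a\in A$ and targets in $A$.

Fix a representative $g_x$, with index set $I_x$, of each type $x\in X(a,A)$. By Lemma 2.1 there is $h$ with $g[h]=g_x[u]$ and $g'[h]=g_{x'}[u']$ for some $x,x',u,u'$. This pair is reindexed from a pair $(g_x[\mathrm{pr}_1],g_{x'}[\mathrm{pr}_2])$ indexed by an ultrafilter on $I_x\times I_{x'}$.

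By (A2) there is only a set of such pairs. Reindexing is injective both in $M$ and on metric ultraproducts, so they suffice. ∎

## 5. Open sets and realization

This section adapts to metric sheaves the fullness argument of [SY], which in turn extends Barr's description of topologies by ultrafilter convergence.

An *element* of $F$ is a pair $(m,x)$ with $x\in F(m)$. A class $V$ of elements is **open** if the following holds: whenever $x\in V(m)$, $f:m\to(n_i)_\mu$, and $(y_i)$ is any representative of $fx$, we have $y_i\in V(n_i)$ a.e.

Opens are closed under unions, finite intersections and preimages. A family of elements *converges* to $(m,x)$ if it lies a.e. in each open containing $(m,x)$.

For a class $Z$ of elements, let $\overline Z$ consist of the $(m,x)$ for which some $fx$ has a representative lying in $Z$. Then $Z\subseteq\overline Z$. Composition of arrows shows that the complement of $\overline Z$ is open.

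**Lemma 5.1.** *A sheaf has only a set of opens.*

*Proof.* We show that the complements of the $\overline Z$, for $Z\subseteq\bigsqcup_{a\in A}F(a)$, form a basis. Let $(m,x)\in V$ with $V$ open. Let $Z_k$ be the set of $(a,y)$ with $a\in A$ such that $d(sy,z)<1/k$ for some ordinary $s:a\to n$ and some $z\notin V(n)$. By (A3), $\overline{Z_k}$ contains the complement of $V$.

Suppose $(m,x)\in\overline{Z_k}$ for every $k$. Composing with the arrows $s$ gives arrows $f_k$ such that $f_kx$ is within $1/k$ of a family outside $V$. Along a nonprincipal ultrafilter on $\mathbb N$, the arrow $(f_k)\cdot\Delta$ sends $x$ to a family outside $V$. This contradicts openness. ∎

**Lemma 5.2 (realization).** *Let $x_\alpha\in F_\alpha(m)$ be a set of elements of sheaves. Let $(q_t)_\tau$ be a family of objects and, for each $\alpha$, let $z_{\alpha t}\in F_\alpha(q_t)$ be defined a.e. Suppose that for every finite set $\bar\alpha$ of indices, $(z_{\bar\alpha t})_\tau$ converges to $x_{\bar\alpha}$ in $\prod_{\alpha\in\bar\alpha}F_\alpha$. Then there is an arrow $f:m\to(q_t)_{\lambda\otimes\tau}$ with $fx_\alpha=(z_{\alpha t})$ for all $\alpha$.*

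*Proof.* Fix $\bar\alpha$ and $U\in\tau$. By convergence, $x_{\bar\alpha}$ lies in $\overline{\{z_{\bar\alpha t}:t\in U\}}$. Choose a witnessing arrow $f_{\bar\alpha,U}:m\to(q_{t(i)})_i$ with $t(i)\in U$.

Form $(f_{\bar\alpha,U})\cdot\Delta$ along a cofinal ultrafilter on the pairs $(\bar\alpha,U)$. The function $t$ maps its index ultrafilter to $\tau$, and the arrow acts as required on every $x_\alpha$. Now reindex using Lemma 2.1. ∎

**Corollary 5.3.** *Let $\mathcal F$ be a faithful set of sheaves. Let $\theta_F:F(m)\to\prod_\tau F(q_t)$, for $F\in\mathcal F$, be functions. Suppose that, for a choice of representatives, $\theta\bar x$ converges to $\bar x$ for every finite tuple $\bar x$. Then $\theta$ is induced by a unique arrow $m\to(q_t)_\tau$.*

*Proof.* Lemma 5.2 gives an arrow $f$ inducing $\theta[\mathrm{pr}]$, where $\mathrm{pr}:\lambda\otimes\tau\to\tau$ is the projection. If $\mathrm{pr}\,u=\mathrm{pr}\,v$, then $f[u]$ and $f[v]$ act in the same way, so they are equal. Apply (A1). ∎

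## 6. Enough ultrafunctors

**Theorem 6.1.** *An ultracategory satisfying (A1)–(A3) has a faithful set of ultrafunctors.*

Let $M$ be such an ultracategory, and fix a faithful set of sheaves $\mathcal F$, using §4. We improve sheaves in stages, making $\omega$ injective, then surjective, then isometric.

### 6.1 Injectivity

Call $F$ **separated** if for each $\varepsilon>0$ there is $\delta>0$ such that, for all families $(p_s)$ and all $z,z'\in F(\int p_s)$,

$$d(\omega z,\omega z')<\delta\ \Longrightarrow\ d(z,z')\le\varepsilon.$$

Call a morphism of sheaves *dense* if each of its components has dense image.

**Lemma 6.2.** *For each sheaf $G$ and $\varepsilon>0$ there is a dense morphism $u:F\to G$ such that $d(\omega z,\omega z')<1$ implies $d(uz,uz')\le\varepsilon$.*

*Proof.* Fix $x_0\in G(m)$. Let $(x_\alpha)$ list $x_0$ and all elements at $m$ of members of $\mathcal F$. Consider triples $t=(\bar\alpha,V,k)$, where $\bar\alpha\ni0$ is finite, $V$ is an open neighbourhood of $x_{\bar\alpha}$ in the corresponding product, and $k\ge1$ is an integer. These triples form a directed set.

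We claim that some $t$ satisfies, for all families $(p_s)$ and all $z,z'\in V(\int p_s)$,

$$d(\omega z,\omega z')<1/k\ \Longrightarrow\ d(z_0,z'_0)\le\varepsilon.\tag{3}$$

Suppose not. For each $t$ choose a counterexample $z_t,z'_t$ at an object $q_t=\int_s p_{ts}$. Let $\tau$ be cofinal. Both $(z_t)$ and $(z_t')$ satisfy the hypothesis of Lemma 5.2, so they are realized by arrows $f$ and $f'$. By Lemma 2.1, we may take these to be parallel arrows into one reindexing of $(q_t)_\tau$.

Since $1/k\to0$ along $\tau$, the arrows $(\omega_t)\cdot f$ and $(\omega_t)\cdot f'$ agree on every $x_\alpha$. By faithfulness they are equal. By (1), $f=f'$. But $d(fx_0,f'x_0)\ge\varepsilon$, a contradiction. This proves the claim.

For such a $t$, let $F_{m,x_0}(n)$ be the metric closure of $V(n)$, with metric $\min(1,kd)$. This is a sheaf. Its projection to $G$ has $x_0$ in its image, and (3) gives the required implication.

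Let $F$ be the disjoint union of the $F_{a,x_0}$ for $a\in A$ and $x_0\in G(a)$, with distance 1 between different summands. The implication still holds, and $u$ is onto at each $a\in A$.

For any $x\in G(n)$, take $\rho,s_i$ from (A3) and write $\rho x=(y_i)$. The elements $s_iy_i$ lie in the image of $u$ and tend to $x$. So $u$ is dense. ∎

**Proposition 6.3.** *Every sheaf receives a dense morphism from a separated sheaf.*

*Proof.* Start with the given sheaf $G_0$. Apply Lemma 6.2 with $\varepsilon=2^{-k}$ to obtain $G_{k+1}\to G_k$. Put $F(n)=\varprojlim G_k(n)$, with the complete metric $\sup_k2^{-k}d(x_k,y_k)$. The projections $F(n)\to G_k(n)$ have dense image, by the Mittag-Leffler theorem for complete metric spaces.

It follows that the canonical map

$$\prod\nolimits_\mu F(n_i)\to\varprojlim_k\prod\nolimits_\mu G_k(n_i)$$

is an isometry with dense image. Its domain is complete, so it is bijective. Hence $F$ is a sheaf.

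If $d(\omega x,\omega y)<2^{-k-1}$, then $d(\omega x_{k+1},\omega y_{k+1})<1$. So $d(x_k,y_k)\le2^{-k}$, and therefore $d(x,y)\le2^{-k}$. ∎

If $F\to G$ is dense and $G$ distinguishes two arrows, so does $F$. Thus the separated sheaves form a faithful class.

### 6.2 Surjectivity

For opens $U,W$ of a sheaf, write $U\ll_\varepsilon W$ if for every family $y_s\in U(p_s)$ there is $w\in W(\int p_s)$ with $d(\omega w,(y_s))<\varepsilon$.

**Lemma 6.4.** *(a) For every $\varepsilon>0$, each open $W$ is the directed union of the opens $V\subseteq W$ with $V\ll_\varepsilon W$.*

*(b) If $U\ll_\varepsilon W$ and $W$ is a directed union of opens $V$, then $U\ll_\varepsilon V$ for one of them.*

*Proof.* (a) These $V$ are closed under finite unions. Suppose $(m,x)\in W$ lies in none of them. For each open neighbourhood $V\subseteq W$ of $(m,x)$, choose a family $y_V=(y_{Vs})_{\nu_V}$ in $V$ at distance at least $\varepsilon$ from $\omega W(q_V)$. Here $q_V=\int_{\nu_V}p_{Vs}$.

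Let $\tau$ be cofinal as $V$ shrinks. The family $(y_{Vs})$, indexed by $\sum_\tau\nu_V$, converges to $(m,x)$. Lemma 5.2 gives an arrow $f$ with $fx=(y_{Vs})$, indexed by

$$\lambda\otimes\textstyle\sum_\tau\nu_V=\sum_{\lambda\otimes\tau}\nu_V.$$

By (1), $f=(\omega_V)\cdot g$ for some $g:m\to(q_V)_{\lambda\otimes\tau}$. Write $gx=(w_{lV})$. Then $w_{lV}\in W(q_V)$ a.e., and $\lim d(\omega w_{lV},y_V)=0$. This is a contradiction.

(b) Suppose not. For each $V$, choose a family $y_V$ in $U$ at distance at least $\varepsilon$ from $\omega V(q_V)$. Let $\tau$ be cofinal as $V$ grows, and put $q=\int_{\sum_\tau\nu_V}p_{Vs}$.

There is $w\in W(q)$ with $d(\omega w,(y_{Vs}))<\varepsilon$, and $w$ lies in some $V_0$. By (1), write $\omega=(\omega_V)\cdot g$, and let $gw=(w_V)$. For a.e. $V$ we have $w_V\in V_0\subseteq V$ and $d(\omega w_V,y_V)<\varepsilon$. This is again a contradiction. ∎

Call a sheaf **tame** if it is separated and every $\omega$ acts surjectively, hence bijectively. Finite products of tame sheaves are tame. The next construction combines Urysohn's dyadic interpolation with the successive approximation used in Michael's selection theorems.

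**Proposition 6.5.** *The tame sheaves form a faithful class.*

*Proof.* Let $f\ne f'$ have source $m$. Choose a separated $F$ and $x\in F(m)$ with $fx\ne f'x$.

*Step 1: chains of opens.* We construct opens

$$(m,x)\in U^k_0\subseteq U^k_1\subseteq\dots\subseteq U^k_{2^k}=F,\qquad U^k_l\ll_{2^{-k}}U^k_{l+1},$$

such that, for $l<2^k$,

$$U^{k+1}_{2l+1}\subseteq U^k_{l+1},\qquad U^k_l\ll_{2^{-k}}U^{k+1}_{2l}.\tag{4}$$

Lemma 6.4(a) gives the case $k=0$. For the inductive step, write $U_l=U^k_l$ and $\varepsilon=2^{-k}$. Let $\mathcal D_l$ be the directed family of opens $V\subseteq U_{l+1}$ with $V\ll_{\varepsilon/2}U_{l+1}$. Its union is $U_{l+1}$, and $\mathcal D_{l-1}\subseteq\mathcal D_l$.

Proceed in increasing order of $l$, using Lemma 6.4(b). Choose $V_{2l}\in\mathcal D_l$ large enough that it contains $(m,x)$ and $U_l\ll_\varepsilon V_{2l}$. If $l>0$, require also that $V_{2l-1}\subseteq V_{2l}$ and $V_{2l-1}\ll_{\varepsilon/2}V_{2l}$. Then choose $V_{2l+1}\in\mathcal D_l$ containing $V_{2l}$, with $V_{2l}\ll_{\varepsilon/2}V_{2l+1}$. With $V_{2^{k+1}}=F$, these opens form the next chain.

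*Step 2: the cone.* Let $\widehat F(n)=(F(n)\times[0,1))\sqcup\{*\}$, and write $(y,1)=*$. Give it the metric

$$d\big((y,t),(y',t')\big)=\min\{1,\ d(y,y')+|t-t'|,\ 2-t-t'\},\qquad d\big((y,t),*\big)=1-t.$$

Arrows act on the first coordinate and fix $*$. The formula shows that $\widehat F$ is a separated sheaf. Put

$$T_k(n)=\{*\}\cup\{(y,t):t<1,\ y\in U^k_{\lfloor2^kt\rfloor}(n)\}.$$

The sets $T_k(n)$ and $T_{k+1}(n)$ are within Hausdorff distance $2^{-k}$. In one direction, raise $t$ by $2^{-k}$, stopping at 1, and use the first part of (4). In the other, apply the second part of (4) to one-point families.

By completeness, the $T_k(n)$ converge to a closed set $T(n)$ within Hausdorff distance $2^{1-k}$ of $T_k(n)$. Every arrow maps $T_k$ into the corresponding ultraproduct of the $T_k$. Since the approximation is uniform in $n$, the same holds for $T$. So $T$ is a separated sheaf. It contains $(x,0)$, and therefore distinguishes $f$ from $f'$.

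*Step 3: surjectivity.* Consider a family in $T_k(p_s)$. Either it equals $*$ a.e., or it has the form $(y_s,t_s)$ with $\lfloor2^kt_s\rfloor=l$ constant a.e. In the second case choose $w\in U^k_{l+1}(\int p_s)$ with $d(\omega w,(y_s))<2^{-k}$. Then $(w,(l+1)2^{-k})$ lies in $T_k$, and its image is within $2^{1-k}$ of the family.

Hence $\omega T(\int p_s)$ is dense in $\prod T(p_s)$. It is also closed, because $T$ is separated and $T(\int p_s)$ is complete. ∎

### 6.3 Predicates

Let $T$ be tame. Write $\xi\le\xi'$ if every open containing the element $\xi$ contains $\xi'$. Let $S(T)$ be the resulting poset. It is a set by Lemma 5.1. For a family of elements, put

$$\operatorname{Lim}_\sigma(p_s,x_s)=\Big(\textstyle\int_\sigma p_s,\ \omega^{-1}(x_s)\Big).$$

**Lemma 6.6.** *This is the greatest point of $S(T)$ to which the family converges. These limits define a compact Hausdorff topology on $S(T)$ in which the order is closed.*

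*Proof.* The family converges to this point by the definition of open. Suppose it also converges to $(m,x)$. By Lemma 5.2 and (1), there is $g:m\to(\int p_s)_\lambda$ with $gx=(w_l)$ and $\omega w_l\to(x_s)$. Since $T$ is separated, $gx$ is represented by the constant family $\omega^{-1}(x_s)$. So $(m,x)\le\operatorname{Lim}_\sigma(p_s,x_s)$.

It follows that Lim depends only on the induced ultrafilter on $S(T)$, fixes one-point families, and is monotone.

A family $(x_{si})$ indexed by $\sum_\sigma\nu_s$ converges to its iterated Lim. Hence $\operatorname{Lim}_\sigma\operatorname{Lim}_{\nu_s}\le\operatorname{Lim}_{\sum\nu_s}$. For the reverse inequality, factor the arrow $\omega$ of the sum as $(\omega_s)\cdot g$. By separatedness, $g$ sends $\omega^{-1}(x_{si})$ to $(\omega_s^{-1}(x_{si}))_s$. So the family $(\operatorname{Lim}_{\nu_s})_\sigma$ converges to $\operatorname{Lim}_{\sum\nu_s}$.

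Manes's theorem now gives the topology. The order is closed because Lim is monotone. ∎

A **predicate** on $T$ is an order-reversing map $\varphi:S(T)\to[0,1]$ that is continuous for this compact topology. By Lemma 6.6,

$$fx=(y_i)\ \Longrightarrow\ \lim\varphi(y_i)\le\varphi(x),\quad\text{with equality when }f=\omega.\tag{5}$$

Predicates are uniformly continuous, uniformly in the object. Indeed, two sequences of elements whose distances tend to 0 represent the same point of a nonprincipal ultraproduct, so they have the same Lim.

We use Nachbin's theorem [N]. In a compact Hausdorff space with closed order, the up-closure of a closed set is closed. Moreover, given a closed up-set and a disjoint closed down-set, there is a continuous order-reversing map to $[0,1]$ that is 0 on the first and 1 on the second. In particular, predicates determine the order of $S(T)$.

### 6.4 Isometry

The last step is a chain metrization in the style of Birkhoff–Kakutani. Ben Yaacov [BY] proves a related metrization theorem for Hausdorff compact abstract theories.

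**Proposition 6.7.** *A tame sheaf $T$ becomes an ultrafunctor after a uniformly equivalent change of metric.*

*Proof.* The classes $\{d<r\}$ are open in $T\times T$, so $d$ is an order-reversing function on $S(T\times T)$. The sets $\{d\ge r\}$ are closed, because $\omega$ is nonexpansive.

Put $\varepsilon_0=1$. By separatedness, we can choose $0<\varepsilon_{k+1}\le\varepsilon_k/4$ so that the closure of $\{d\le\varepsilon_{k+1}\}$ lies in $\{d\le\varepsilon_k/2\}$. Nachbin's theorem gives a predicate $\varphi_k$ equal to 0 on $\{d\le\varepsilon_{k+1}\}$ and to 1 on $\{d\ge\varepsilon_k\}$. Make it symmetric by taking the maximum with its transpose. Put $\varphi=\sum_{k\ge0}2^{-k-1}\varphi_k$.

Let $\gamma$ be piecewise linear with $\gamma(\varepsilon_k)=4^{-k}$ and $\gamma(0)=0$. Then $\gamma$ is increasing and $\gamma(r)/r$ is nonincreasing, so $\gamma\circ d$ is a metric. When $\varepsilon_{k+1}\le d\le\varepsilon_k$, both $\varphi^2$ and $\gamma\circ d$ lie in $[4^{-k-1},4^{-k}]$. They therefore agree within a factor of 4.

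Consider a chain $x_0,\dots,x_N$ with step costs $c_i=\varphi(x_{i-1},x_i)$ and total cost $c$. The comparison with $\gamma\circ d$ gives

$$\varphi(x_0,x_N)^2\le16\sum c_i^2\le16\,c\max_i c_i.\tag{6}$$

Let $d_N(x,y)$ be the infimum of the costs of chains from $x$ to $y$ with $N$ steps, and let $d'=\inf_Nd_N$. By (6), $\varphi/4\le d'\le\varphi$. So $d'$ is a metric uniformly equivalent to $d$, uniformly in the object. In particular, it gives the same underlying sets for ultraproducts.

We claim that $d_N\to d'$ uniformly. Given a chain, replace segments by single steps for as long as this shortens the chain without increasing the cost. In the resulting chain, each segment costs at most the value of $\varphi$ at its endpoints. Thus the total cost is at most 1. By (6), each segment has a step carrying at least $1/16$ of its cost.

Mark a largest step. Then mark a largest step in each maximal unmarked segment, and repeat. After $r$ rounds there are fewer than $2^r$ marked steps and at most $2^r$ unmarked segments. The unmarked segments have total cost at most $(15/16)^r$. Replace each by a single step, which at most quadruples its cost. We obtain

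$$d_{2^{r+1}}\le d'+3(15/16)^r,$$

proving the claim.

Each $d_N$ satisfies (5), since $\varphi$ does and $\omega$ is bijective. By uniform convergence, so does $d'$. This says exactly that $(T,d')$ is an ultrafunctor. ∎

Propositions 6.5 and 6.7 and Lemma 4.2 prove Theorem 6.1.

## 7. Proofs of Theorems A and B

**Theorem A.** Necessity was proved in §3. For sufficiency, choose a faithful set $\mathcal F$ of ultrafunctors. Let $L$ have one sort for each member of $\mathcal F$. Give it one symbol for each predicate on each finite product of members, including the empty product.

By (5), evaluation defines a faithful vu-functor $U:M\to\mathrm{Str}(L)$, and $\omega$ induces isomorphisms $U(\int m_i)\cong\prod Um_i$.

The functor $U$ is full. Let $\theta:Um\to\prod_\tau Uq_t$ be a homomorphism, and let $\bar x$ be a finite tuple. For every predicate $\varphi$,

$$\varphi(\operatorname{Lim}\theta\bar x)=\lim_\tau\varphi\big((\theta\bar x)_t\big)\le\varphi(\bar x).$$

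Hence $\bar x\le\operatorname{Lim}\theta\bar x$, so $\theta\bar x$ converges to $\bar x$. Corollary 5.3 applies.

Let $\mathbb T$ consist of all axioms true in every $Um$, and let $N\models\mathbb T$. Lemma 3.3 gives $b\in M$ and homomorphisms $\rho:N\to Ub$ and $s:Ub\to N^\lambda$ with $s\rho=\Delta$. Then $\rho^\lambda s$ is an ultra-idempotent on $Ub$, split by $N$.

By full faithfulness it comes from an ultra-idempotent in $M$. By (A4), some $p\in M$ splits that one. Lemma 3.2 gives $N\cong Up$. So $U:M\to\mathrm{Mod}(\mathbb T)$ is an equivalence. ∎

**Theorem B.** Recall that a Priestley space is a compact ordered space whose clopen up-sets determine the order.

For sufficiency, use Lemma 4.2 to choose $\mathcal F$ inside the given class. Repeat the proof above using only $\{0,1\}$-valued predicates. These still determine the order, so $U$ is still full. Every $Um$ is now classical, so $\mathbb T$ is equivalent to a coherent theory by §3.

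For necessity, take the finite products of sorts. Coherent formulas define clopen up-sets, by Łoś's theorem. Suppose every coherent formula true of $\bar x$ in $m$ is true of $\bar y$ in $n$. The diagram argument of Lemma 3.3 gives a homomorphism $m\to n^\lambda$ sending $\bar x$ to $\Delta\bar y$. Hence $(m,\bar x)\le(n,\bar y)$. ∎

## 8. Proof of Theorem C

Let $\mathcal E=\mathrm{Sh}(C)$, where $C$ is a small site with finite limits. Its points are the left exact functors $C\to\mathrm{Set}$ that preserve covers. Arrows of $\mathrm{pt}(\mathcal E)$ are natural transformations into pointwise ultraproducts. So $\mathrm{pt}(\mathcal E)$ is a full sub-vu-category of classical structures, with the objects of $C$ as sorts and its arrows as function symbols.

**Necessity.** Lemma 3.1 gives (A1), (A2) and total disconnectedness. Every finite subset of a point lies in a substructure of bounded size that is again a point: close it under the functions and under witnesses for finite limits and covers. This gives (A3) as in §3.

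For (A4), the fixed part $P$ of Lemma 3.2 is left exact. We check that it preserves a cover $(c_k\to c)$. Let $x=(x_i)\in P(c)$. Since $(s_i)\cdot\rho=\Delta$, some $i$ has $s_ix_i=\Delta x$. Lift $x_i$ to $y\in b_i(c_k)$ for some $k$. Then a.e. coordinate of $s_iy$ is a lift of $x$ to $P(c_k)$.

**Sufficiency.** Theorem 4.1 and Lemma 4.2 give a faithful set $\mathcal F$ of set-valued sheaves. From this point the argument parallels [SY].

Let $C$ be the category of opens of finite products of members of $\mathcal F$, regarded as sheaves. It has a set of objects by Lemma 5.1. Its morphisms are determined by their components on $A$, so it is small. It has finite limits, images, and arbitrary unions of subobjects, all computed pointwise.

Declare the pointwise jointly surjective families to be covers, and put $\mathcal E=\mathrm{Sh}(C)$. Evaluation gives a faithful vu-functor $\mathrm{ev}:M\to\mathrm{pt}(\mathcal E)$. These points detect covers, so $\mathcal E$ has enough points.

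A natural transformation $\mathrm{ev}_m\to\prod_\tau\mathrm{ev}_{q_t}$ respects products and opens. It therefore satisfies the hypothesis of Corollary 5.3. So ev is full.

For essential surjectivity we use the following observation. A left exact functor $p$ is a directed colimit of representables $C(c_i,-)$, with generic elements $x_i\in p(c_i)$. Given functors $q_i$ and elements $y_i\in q_i(c_i)$, a cofinal ultrafilter $\mu$ gives a map $p\to\prod_\mu q_i$. It sends $x_i$ to the family of images of the $y_{i'}$, for $i'\ge i$.

Let $N$ be a point, presented in this way by $(c_i,x_i)$. Let $V_i$ be the union of the opens $V\subseteq c_i$ with $x_i\notin N(V)$. Since $N$ preserves covers, $x_i\notin N(V_i)$, and so $V_i\ne c_i$. Choose an element $(b_i,y_i)$ of $c_i$ outside $V_i$. The observation gives $\rho:N\to(\mathrm{ev}_{b_i})_\mu$.

If $y_i$ lifts along a morphism $c'\to c_i$, then the image of that morphism is not contained in $V_i$. So $x_i$ lifts to $N(c')$. Apply this to a presentation of $\mathrm{ev}_{b_i}$ whose generic elements lie over $y_i$. The observation gives $s_i:\mathrm{ev}_{b_i}\to N^{\lambda_i}$ with $s_iy_i=\Delta x_i$.

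Checking on the $x_i$ shows that $(s_i)\cdot\rho=\Delta$. Thus $N$ splits an ultra-idempotent on $(\mathrm{ev}_{b_i})_\mu$. By full faithfulness, (A4) and Lemma 3.2, $N\cong\mathrm{ev}_p$ for some $p\in M$. ∎

## 9. Proof of Theorem D

As in [DL], 2-cells in $\mathsf{Topoi}$ are transformations of inverse images. A geometric morphism is *flat* if its direct image preserves finite coproducts and epimorphisms. We use two known theorems:

- Coherent topoi are right Kan injective with respect to flat embeddings [DL].
- A topos with enough points is equivalent, by evaluation, to the category of set-valued sheaves on its vu-category of points [Sa, H2, GMT].

**Lemma 9.1.** *Every topos $\mathcal E$ has a flat embedding into a coherent topos.*

*Proof.* Choose a regular cardinal $\kappa$ such that $\mathcal E$ is locally $\kappa$-presentable and its category $C$ of $\kappa$-presentable objects is closed under finite limits. Then $C$ is a sub-pretopos. Let $\widehat{\mathcal E}$ be the topos of sheaves on $C$ for the coherent topology.

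The inclusion of $C$ induces $j:\mathcal E\to\widehat{\mathcal E}$, with $j_*X=\mathcal E(-,X)|_C$. Since $C$ is dense, $j$ is an embedding.

Let $X\to c$ be an epimorphism with $c\in C$. Write $X$ as a $\kappa$-filtered colimit of objects of $C$. Their images form a $\kappa$-directed family with union $c$, so one of them is all of $c$. Applying this to pullbacks of an arbitrary epimorphism shows that $j_*$ preserves epimorphisms.

A map $c\to X+Y$ decomposes $c$ into two summands lying in $C$. Also, only initial objects map to $0$. So $j_*$ preserves finite coproducts. ∎

**(a)⇒(b)** is immediate. **(c)⇒(b)** holds because retracts of injectives are injective.

**(b)⇒(d).** Take $j$ from Lemma 9.1, and choose $r$ with $\eta:1\cong rj$. The representable sheaves on $C$ lie in the image of $j_*$. So for any $t:\widehat{\mathcal E}\to\widehat{\mathcal E}$, restriction is a bijection from 2-cells $t\Rightarrow1$ to 2-cells $tj\Rightarrow j$. We obtain $\epsilon:jr\Rightarrow1$ with $\epsilon j\circ j\eta=1$.

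By Paré's lemma [ML, Exercise IV.1.4], the 2-cell $r\epsilon\circ\eta r$ is an idempotent whose splitting is right adjoint to $j$. It does split, since a retract of an inverse image functor is again one. The unit of the resulting adjunction is invertible because $j$ is an embedding.

**(d)⇒(a).** For a flat embedding $i$, we have

$$\mathrm{Hom}(t,\ r\circ\mathrm{ran}_i(jx))\cong\mathrm{Hom}(jti,jx)\cong\mathrm{Hom}(ti,x).$$

So $r\circ\mathrm{ran}_i(jx)$ is the required Kan extension, and its counit is invertible.

**(d)⇒(e).** The morphism $r$ is a surjection, so Deligne's theorem gives enough points. Since $r^*\dashv j^*$, the counits give bijections

$$\mathrm{Hom}(m,(rN_s)_\sigma)\cong\mathrm{Hom}(jm,(N_s)_\sigma).$$

In particular, $j$ is fully faithful on all arrows between points. It follows that $\int_\mu m_i=r(\prod_\mu jm_i)$ satisfies (1).

**(e)⇒(c).** Take $j$ and $C$ from Lemma 9.1. Then $M=\mathrm{pt}(\mathcal E)$ is a full sub-vu-category of $\mathrm{Mod}(C)=\mathrm{pt}(\widehat{\mathcal E})$.

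Call a class of homomorphisms $b\to B$, with $b\in M$, *coreflective* if

$$\mathrm{Hom}(m,\textstyle\prod_\sigma b_s)\to\mathrm{Hom}(m,\prod_\sigma B_s)$$

is bijective for every $m\in M$ and every family in the class. By (1), the maps $\omega:\int m_i\to\prod m_i$ form such a class.

Let $N\in\mathrm{Mod}(C)$. Since $\mathcal E$ has enough points, every coherent sequent true in $M$ holds in $C$, and hence in $N$. By Lemmas 3.3 and 3.2, $N$ is the fixed part of an ultra-idempotent $e:B\to B^\lambda$, where $B=\prod m_i$ and $m_i\in M$.

Put $b=\int m_i$. By coreflectivity, there is a unique $e':b\to b^\lambda$ with $\omega^\lambda e'=e\omega$. Uniqueness of lifts shows that $e'$ is an ultra-idempotent. Its fixed part $rN$ lies in $M$ by §8, and $\omega$ restricts to a map $rN\to N$.

Fixed parts are equalizers, and both ultraproducts of sets and $\mathrm{Hom}(m,-)$ preserve equalizers. So the maps $rN\to N$ again form a coreflective class. Unique lifting makes $r$ a vu-functor $\mathrm{Mod}(C)\to M$, and the Yoneda lemma gives $rj\cong1$.

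By the reconstruction theorem, precomposition with $r$ is a functor $r^*:\mathcal E\to\widehat{\mathcal E}$ with $j^*r^*\cong1$. It preserves finite limits and all colimits, because it does so at every point. This proves (c).

**A β-complete topos that fails these conditions.** Let $\mu$ be a nonprincipal ultrafilter on $\mathbb N$, and let $Z=\mathbb N\cup\{\mu\}\subset\beta\mathbb N$. Every infinite subset of $\mathbb N$ contains an infinite set not in $\mu$, which is closed and discrete in $Z$. So compact subsets of $Z$ are finite.

Let $Y=Z\cup\{\infty\}$, where $Z$ is open and the neighbourhoods of $\infty$ are the cofinite sets containing it. The space $Y$ is $T_1$. It is sober, since an irreducible closed set meets the Hausdorff open set $Z$ in at most one point.

Let $Y'$ be the one-point compactification of $Z$ made discrete. Let $g:K\to Y$ be continuous, with $K$ compact Hausdorff. Each point of $g^{-1}(Z)$ has a compact neighbourhood with finite image in $Z$, so $g$ is locally constant there. Hence $g$ is continuous as a map to $Y'$.

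Since $Y'$ is compact Hausdorff and $Y'\to Y$ is continuous, every map $I\to Y$ has exactly one continuous extension to $\beta I$. The specialization order of $Y$ is trivial, so $\mathrm{Sh}(Y)$ is β-complete.

However, the ultrafilter $\mu$ converges in $Y$ both to the point $\mu$ and to $\infty$. If the points formed an ultracategory, both limits would specialize to one point. This is impossible in a $T_1$ space, so (e) fails. ∎

Combining Theorems A, C and D with the reconstruction theorem gives the following.

**Corollary 9.2.** *Taking points is a biequivalence between:*

- *the topoi injective with respect to flat embeddings, with all geometric morphisms;*
- *the ultracategories satisfying (A1)–(A4) whose type spaces are totally disconnected, with all vu-functors.*

*The points of each such topos are the models of a positive continuous theory.*
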